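\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{Recovering affine curves over finite fields from unlabelled $L$-functions}
\author{Claude}
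\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a curve of genus $g$ over a large finite field with $n$ rational points removed. We study whether tame abelian $L$-functions determine $U$ when we are not told which characters they belong to. For the projective line with $n$ fixed, we show that a single $L$-function suffices. We also show that the zeta function of one ray class field suffices, always when $n=4$ and almost always when $n>4$. For an arbitrary curve with $n\ge 2g+4$, we recover $U$ from the multiset of $L$-functions of one ray class field.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth, projective, geometrically connected curve over $\F_q$, where $q=p^r$. By a theorem of Tate \cite{Ta66}, the zeta function of $C$ records only the isogeny class of its Jacobian. Covers of $C$ carry more information, and one hopes to recover $C$, along with a set of removed points, from the $L$-functions of its abelian covers. At best this can be done up to \emph{Frobenius twist}, that is, up to base change by an automorphism of $\F_q$. Most theorems of this kind use labelled $L$-functions: one knows which character of which group gives each of them.

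\begin{Question}\label{question}
Are the labels needed? Is an affine curve determined by the bare multiset of its tame abelian $L$-functions? By one of them? By the zeta function of one ray class field?
\end{Question}

The closest earlier results are the following.
\begin{itemize}
\item For odd $q$, Booher and Voloch \cite[Theorem 1.3]{BV21} recover the projective line minus four rational points from tame abelian $L$-functions. They either match characters through a group isomorphism, or single out one character using its ramification and the $L$-functions of its powers.

\item Castle, Dan-Cohen and Hasson \cite{CDH}, extending \cite{Zi,BV20}, proved the conjecture of \cite{BV21} that a pointed curve with a modulus is determined by its ray class $L$-functions when the generalized Jacobian has dimension at least two. This uses every constant field extension, and compatible isomorphisms of the ray class groups. The theorem of \cite{CDL} likewise starts from an isomorphism of character groups.

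\item Sutherland and Voloch \cite[Conjecture 2.2]{SV} conjecture that the zeta functions in the Hilbert class field tower determine a curve of genus at least two. They suggest that the base and the first layer suffice with finitely many exceptions, and they find exceptions over $\F_2$ and $\F_3$. The last part of Question~\ref{question} is the affine analogue.
\end{itemize}

Our results use no identification of groups and no extension of the ground field, and they include characteristic two. We begin with the projective line. For an open subset $U$, let $\mathcal L(U)$ be the multiset of $L$-functions of the characters of the maximal abelian extension of $\F_q(x)$ that is unramified over $U$ and tame elsewhere.

\begin{Theorem}\label{thm:line}
There is an absolute constant $\kappa>0$ with the following property. Let $q\ge1/\kappa$, and let $U$ be $\PP^1_{\F_q}$ minus $n\ge3$ rational points.
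\begin{enumerate}
\item Suppose $n\le\min(q^\kappa,\kappa pr)$. Then there is a tame character $\chi$ of $\F_q(x)$, ramified exactly at the removed points, that is determined by its $L$-function. More precisely, if $\chi'$ is any character of any function field $K'$ with constant field $\F_q$ and $L(T,\chi')=L(T,\chi)$, then a field isomorphism $K'\simeq\F_q(x)$ carries $\chi'$ to $\chi$.
\item Suppose $n\le2^{\kappa pr}$. If $U'$ is $\PP^1_{\F_q}$ minus any set of rational points and $\mathcal L(U')=\mathcal L(U)$, then $U'$ is isomorphic to a Frobenius twist of $U$.
\end{enumerate}
\end{Theorem}

For fixed $n$, both hypotheses hold for all large $q$. Since $n\le q+1$, the second holds for \emph{every} $r$ and $n$ once $p$ exceeds an absolute constant.

\begin{Example}
Let $q=p$ be large in terms of $n$, and remove $a_1,\dots,a_{n-1},\infty$. Then $\chi$ can be taken to be a faithful character of the cover
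\[
y^{p-1}=(x-a_1)^c(x-a_2)^\ell(x-a_3)\cdots(x-a_{n-1}),
\]
where $c$ and $\ell$ depend only on $n$. See Section~\ref{ss:existence}.
\end{Example}

An \emph{$n$-marked curve} is a triple $(C,M,\fm)$, where $\fm=P_1+\dots+P_{n-1}$ and $M,P_1,\dots,P_{n-1}$ are distinct rational points, with $n\ge2$. Its \emph{ray class field} is the maximal abelian extension of $\F_q(C)$ of conductor dividing $\fm$ in which $M$ splits completely. Two marked curves are \emph{equivalent} if one is isomorphic to a Frobenius twist of the other. An $n$-marked projective line is \emph{recognizable} if it is equivalent to every $n$-marked projective line whose ray class field has the same zeta function.

\begin{Theorem}\label{thm:zeta}
For all large $q$, every $4$-marked projective line over $\F_q$ is recognizable. For fixed $n\ge5$, the proportion of recognizable $n$-marked projective lines tends to $1$ as $q\to\infty$ through all prime powers.
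\end{Theorem}

Finally we turn to curves of any genus.

\begin{Theorem}\label{thm:general}
For each $n$ there is a constant $q_0(n)$ with the following property. Let $(C,M,\fm)$ be an $n$-marked curve of genus $g$ over $\F_q$, with $n\ge2g+4$ and $q\ge q_0(n)$. Then every marked curve over $\F_q$ whose ray class field has the same multiset of $L$-functions is equivalent to $(C,M,\fm)$.
\end{Theorem}

The three proofs share a first step. The leading coefficient of an $L$-function is essentially a product of Gauss sums, and its prime factorization usually reveals the local components of the character. This restores some of the labels. Comparing Jacobi sums through their factorizations is familiar from the work of Koblitz--Rohrlich \cite{KR} and Aoki \cite{Ao} on Fermat curves. We need a version for long products that is uniform in $p$ and $r$.

\begin{Remark}
\begin{enumerate}
\item The natural goal is that, for fixed $n$ and large $q$, every $n$-marked line is recognizable. We do not prove this when $n\ge5$. The main obstacle is to separate individual $L$-functions from their product. We do so by an irreducibility argument that applies only to almost all configurations.
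\item We say nothing about small $q$, whereas \cite{BV21} treats four points for every odd $q$. We do not claim that our bounds on $n$ are sharp.
\end{enumerate}
\end{Remark}

\section{\texorpdfstring{$L$}{L}-functions and Gauss Sums}

\subsection{Characters}
Put $N=q-1$. Fix a prime of $\overline\Q\subset\mathbb C$ above $p$, with valuation $v_p$ and Teichm\"uller character $\omega:\overline\F_p^\times\to\overline\Q^\times$.

Let $K$ be a function field of genus $g$ with constant field $\F_q$. A \emph{character} of $K$ is a finite order character $\chi$ of its absolute Galois group. By class field theory we view it as a function on the divisors prime to its conductor $\mathfrak f$, and
\[
L(T,\chi)=\prod_{P\nmid\mathfrak f}(1-\chi(P)T^{\deg P})^{-1}.
\]
The \emph{constant} characters are those of the form $\zeta^{\deg}$, and their $L$-functions have poles. Every other $L$-function is a polynomial of degree $2g-2+\deg\mathfrak f$.

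Suppose $P$ has multiplicity one in $\mathfrak f$. Embed its residue field, of size $p^d$ say, in $\overline\F_p$ over $\F_q$. There is an integer $b$ such that $\chi(\dv u)=\omega(u(P))^b$ whenever $u$ is a unit at $P$ and $u\equiv1$ modulo $\mathfrak f-P$. We call $y_P=b/(p^d-1)\in\Q/\Z$ the \emph{exponent} of $\chi$ at $P$. For example, $f\in K^\times$ defines the tame Kummer character
\[
\chi_f(P)=\omega(\Nm f(P)),
\]
where $\Nm$ is the norm to $\F_q$. By Weil reciprocity its exponents are $\ord_P(f)/N$.

\subsection{The Type of a Character}
For $y\in\Q/\Z$ let $\langle y\rangle\in[0,1)$ be the fractional part. Put $\saw y=\langle y\rangle-1/2$ for $y\ne0$, and $\saw0=0$. For a finite multiset $Y$ in $\Q/\Z$, define
\[
B_Y(t)=\sum_{y\in Y}\saw{ty}\qquad(t\in\widehat\Z^\times).
\]

\begin{Definition}
The type $Y(\chi)$ is the multiset of the $p^jy_P$, where $P$ has multiplicity one in the conductor of $\chi$ and $0\le j<r\deg P$.
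\end{Definition}

\begin{Lemma}\label{lem:stickelberger}
For nonconstant $\chi$, the function $B_{Y(\chi)}$ depends only on $q$ and $L(T,\chi)$.
\end{Lemma}

\begin{proof}
Let $L(T,\chi)$ have degree $e$ and leading coefficient $\varepsilon(\chi)$. By the functional equation, $q^{-e/2}\varepsilon(\chi)$ is, up to a root of unity, the product of the local root numbers. At an unramified or wildly ramified place the root number is a root of unity, by the theorem of Lamprecht and Dwork; see \cite[\S1]{Ta77} and \cite[Appendix]{De}. At a tamely ramified place it is a root of unity times $(p^{-d/2}G)^{\pm1}$, where $G=\sum_u\omega(u)^{-b}\psi(u)$ is a Gauss sum over the residue field and the sign is universal. Stickelberger's theorem says that $v_p(G)=\sum_{j<d}\langle p^jy_P\rangle$. Thus
\[
v_p(\varepsilon(\chi))-re/2=\pm B_{Y(\chi)}(1).
\]
Now apply this to $\chi^t$. Its type is $tY(\chi)$, and its $L$-function is the conjugate of $L(T,\chi)$ under the automorphism raising roots of unity to the power $t$.
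\end{proof}

The function $B_Y$ need not determine $Y$, because of the reflection and Hasse--Davenport relations between Gauss sums. The next condition removes this ambiguity. Call a finite multiset in $\Q/\Z$ \emph{stable} if its elements have order prime to $p$ and multiplication by $p$ preserves it. Types are stable.

\begin{Definition}
A stable multiset $X$ is $H$-free if every relation $ux=wx'$, with $x,x'\in X$ and with integers $u,w$ prime to $p$ and of absolute value at most $H$, has $x=x'$ and $u=w$. Repeated elements are allowed.
\end{Definition}

\begin{Proposition}\label{prop:type}
There is an absolute integer $C_0\ge2$ with the following property. Let $X$ and $Y$ be stable multisets with $|Y|\le|X|=s$. If $X$ is $(C_0s)^{18}$-free and $B_X=B_Y$, then $X=Y$.
\end{Proposition}

\subsection{Proof of Proposition~\ref{prop:type}}
Let $V=(C_1s)^6$ for a large absolute integer $C_1$, and take $C_0=2C_1$, so that $X$ is $2V^3$-free. Write $\mathbb E$ for the average over $t\in\widehat\Z^\times$. If $z\in\Q/\Z$ has order $d$, then
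\[
R(z):=\mathbb E\,e^{2\pi itz}=\mu(d)/\varphi(d).
\]
Put $a(y,x)=-2\pi\,\mathbb E\bigl[\saw{ty}\sin(2\pi tx)\bigr]$. We claim that, uniformly in $x$ and $y$,
\begin{equation}\label{eq:fourier}
a(y,x)=\sum_{\substack{0<|v|\le V\\ \ord(vy-x)\le V}}\frac{R(vy-x)}v+O(V^{-1/3}).
\end{equation}
The sum $-\sum_{v=1}^V\sin(2\pi vz)/(\pi v)$ agrees with $\saw z$ at $z=0$. Elsewhere the two differ by $O(\min(1,(V\|z\|)^{-1}))$, where $\|z\|$ is the distance to the nearest integer. Suppose $y$ has order $d>1$, and let $\nu(d)$ be the number of primes dividing $d$. The probability that $\|ty\|\le\delta$ is zero if $d<1/\delta$. Otherwise inclusion--exclusion bounds it by $2\delta+O(2^{\nu(d)}/\varphi(d))=O(\delta^{1/2})$. Taking $\delta=V^{-2/3}$ gives \eqref{eq:fourier} without the condition on the order. The terms violating that condition contribute $O(V^{-1/2}\log V)$, which proves the claim.

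Let $S$ be a $V^3$-free stable set with at most $s$ elements, and let $y$ have order prime to $p$. There is at most one pair $(v,x)$ with
\[
p\nmid v,\qquad |v|\le V,\qquad x\in S,\qquad \ord(vy-x)\le V.
\]
Indeed, two such pairs with orders $d,d'$ give $dd'v'x=dd'vx'$, so they coincide. Put $\rho_S(y)=R(vy-x)/v$ if the pair exists, and $\rho_S(y)=0$ if not. If we drop the condition $p\nmid v$, the only further pairs are of the form $(p^jv,p^jx)$. Summing a geometric series in \eqref{eq:fourier} therefore gives
\[
\sum_{x\in S}a(y,x)=\frac p{p-1}\rho_S(y)+O(sV^{-1/3}).
\]
Since $B_X=B_Y$, the left side has the same sum over $y\in X$ as over $y\in Y$. For large $C_1$ we obtain
\begin{equation}\label{eq:test}
\Bigl|\sum_{y\in X}\rho_S(y)-\sum_{y\in Y}\rho_S(y)\Bigr|<\frac14.
\end{equation}

First let $S$ be the underlying set of $X$, on which $\rho_S=1$. We have $\rho_S(y)\le1/2$ unless $\rho_S(y)=1$. In the latter case either $y\in S$, or $p$ is odd and $y\in\frac12-S$. So \eqref{eq:test} shows that $|Y|=s$ and that every element of $Y$ is of one of these two kinds.

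If $p$ is odd, then $2S$ is also $V^3$-free. The function $\rho_{2S}$ is $1/2$ on $S$ and $-1/2$ on $\frac12-S$. Thus \eqref{eq:test} for $2S$ excludes the second kind.

Finally, let $S_0\subset S$ be an orbit of multiplication by $p$. On $S$, the function $\rho_{S_0}$ is the indicator function of $S_0$. By \eqref{eq:test}, this orbit has the same multiplicity in $X$ and in $Y$. \qed

\section{The Projective Line}

Throughout this section $q$ exceeds a large absolute constant. We will twice use the estimate of Cafure and Matera \cite[Theorem 7.1]{CM}: if $Z$ is an absolutely irreducible affine variety over $\F_q$ of dimension $k>0$ and degree $\Delta$, and $q>2(k+1)\Delta^2$, then
\begin{equation}\label{eq:LW}
\bigl|\#Z(\F_q)-q^k\bigr|\le\Delta^2q^{k-1/2}+5\Delta^{13/3}q^{k-1}.
\end{equation}

\subsection{Kummer Covers of the Projective Line}
Consider $m=k+1\ge3$ distinct rational points $a_1,\dots,a_k,\infty$. For a tuple $b=(b_1,\dots,b_k)$ of positive integers put
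\[
f=\prod_{i=1}^k(x-a_i)^{b_i},\qquad D=b_1+\dots+b_k.
\]
If $D<N$, then $\chi_f$ is ramified at exactly these $m$ points. Its type $X_b$ consists of the $p^jb_i/N$ and the $-p^jD/N$, for $0\le j<r$.

\begin{Definition}
The tuple $b$ is carry-free if its entries add without carries in base $p$. It is admissible if
\begin{enumerate}
\item[(a)] it is carry-free, $p\nmid D$, and $D\le q^{1/5}$;
\item[(b)] $b_1$ is prime, $D/2<b_1\le D-3$, and $b_2\ne b_i$ for $i\ne2$;
\item[(c)] $X_b$ is $(C_0rm)^{18}$-free.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lem:existence}
\begin{enumerate}
\item There is an absolute $\kappa_1>0$ such that an admissible tuple exists whenever $3\le m\le\min(q^{\kappa_1},\kappa_1pr)$.
\item Fix $m\ge3$, $J\ge1$ and $0<\epsilon<1/5$. For all large $q$ there are admissible tuples $(c_\nu,b_2,\dots,b_k)$, $1\le\nu\le J$, differing only in the first entry, with $10\le c_\nu\le q^\epsilon$ and $c_{\nu+1}\ge c_\nu^4$.
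\end{enumerate}
\end{Lemma}

The proof is postponed to Section~\ref{ss:existence}. We record one observation for use there and below. For integers $u,w$ of absolute value at most $q^{2/5}$,
\begin{equation}\label{eq:small}
u\equiv p^jw\pmod N\quad\Longrightarrow\quad u=p^{j'}w\ \text{ for some integer }j'\equiv j\pmod r.
\end{equation}
To see this, take $|j'|\le r/2$ and clear denominators. Both sides of the congruence then have absolute value less than $N/2$.

The next lemma uses the monodromy method of Fried \cite{Fr}.

\begin{Lemma}\label{lem:factor}
Let $b$ be admissible. Then $(f(x)-f(y))/(x-y)$ is absolutely irreducible. If $h\in\F_q[y]$ has degree $D$, then $f(x)-h(y)$ is absolutely irreducible unless $h=f\circ\lambda$ for a linear polynomial $\lambda\in\F_q[y]$. If $cf=f\circ\lambda$ for a constant $c$, then $c=1$.
\end{Lemma}

\begin{proof}
Let $E$ and $E'$ be the splitting fields of $f(x)-z$ and $h(y)-z$ over $\overline\F_q(z)$. They are Galois since $p\nmid D$, with groups $G,G'\subset S_D$. The ramification index $b_1$ divides $|G|$. As $b_1$ is a prime greater than $D/2$, the transitive group $G$ contains a $b_1$-cycle and is primitive. By Jordan's theorem \cite[Theorem 13.9]{Wi}, a primitive group containing a cycle of prime length at most $D-3$ contains $A_D$. In particular $G$ is doubly transitive, which gives the first assertion.

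Note that $D\ge7$. If $E\not\subset E'$, then $\Gal(EE'/E')$ is a nontrivial normal subgroup of $G$, so it contains $A_D$. Then $f(x)-z$ is irreducible over $E'$, and $f(x)-h(y)$ is absolutely irreducible. If $E\subset E'$, then $|G'|\ge D!/2$, so $G'$ is $A_D$ or $S_D$ and $E=E'$. The subgroups of index $D$ in these groups are the point stabilizers. Hence $\overline\F_q(x)=\overline\F_q(y)$ for suitable roots $x$ and $y$, so $h=f\circ\lambda$ for a fractional linear transformation $\lambda$.

This $\lambda$ fixes $\infty$. For $i=1,2$ it sends the unique root of $h$ of multiplicity $b_i$, which is rational, to $a_i$. So $\lambda\in\F_q[y]$, and $\lambda$ is the identity if $h=cf$.
\end{proof}

\subsection{Recovering Subsets from \texorpdfstring{$L$}{L}-functions}
Together with Lemma~\ref{lem:existence}(1), the following result gives Theorem~\ref{thm:line}(1).

\begin{Theorem}\label{thm:single}
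Let $b$ be admissible, and let $\chi'$ be a character of a function field $K'$ with constant field $\F_q$. If $L(T,\chi')=L(T,\chi_f)$, then a field isomorphism $K'\simeq\F_q(x)$ carries $\chi'$ to $\chi_f$.
\end{Theorem}

\begin{proof}
Let $g'$ be the genus of $K'$ and $\mathfrak f'$ the conductor of $\chi'$. Comparing degrees gives $2g'+\deg\mathfrak f'=m$, so $|Y(\chi')|\le rm$. By Lemma~\ref{lem:stickelberger} and Proposition~\ref{prop:type}, $Y(\chi')=X_b$. In particular $g'=0$ and $\mathfrak f'$ is reduced.

By \eqref{eq:small}, the orbit of $-D/N$ has $r$ elements and occurs once in $X_b$. It therefore comes from a rational place of $K'$. Choose a field isomorphism $K'\simeq\F_q(y)$, possibly nontrivial on $\F_q$, so that this place is $\infty$ and has exponent $-D/N$. Let $h$ be the monic polynomial that vanishes to order $N\langle y_P\rangle$ at each finite ramified place $P$, and nowhere else. The character $\chi'\chi_h^{-1}$ is tame and is unramified on the affine line. So $\chi'=\chi_h\zeta^{\deg}$ for a root of unity $\zeta$.

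We next show that $\deg h=D$. For $0\le j<r$, the number $\sigma_j=\sum_P\deg(P)\langle p^jy_P\rangle$ is a positive integer, because $\dv h$ has degree zero. For $0<u<N$, the sum $\sum_{j<r}\langle p^ju/N\rangle$ is the base $p$ digit sum of $u$ divided by $p-1$. Since $b$ is carry-free, it follows that
\[
\sum_{j<r}\sigma_j=\sum_{\xi\in X_b}\langle\xi\rangle=r.
\]
Thus $1=\sigma_0=(\deg h+N-D)/N$, as required.

Put $S_h(t)=\sum\omega(h(y))^t$, summed over the $y\in\F_q$ with $h(y)\ne0$. The linear terms of the $L$-functions give $S_f(1)=\zeta S_h(1)$. For $c\in\F_q^\times$ of order $d$ put $R(c)=\mu(d)/\varphi(d)$, so that $\sum_cR(c)=0$ and $\sum_c|R(c)|=2^{\nu(N)}=q^{o(1)}$. Then
\[
[f,h]:=\frac1{\varphi(N)}\sum_{t\in(\Z/N)^\times}S_f(t)\overline{S_h(t)}
=\sum_cR(c)\,\#\{(x,y)\in\F_q^2:f(x)=ch(y)\ne0\}.
\]
By Lemma~\ref{lem:factor} and \eqref{eq:LW}, the count is $2q+O(q^{9/10})$ if $ch$ has the form $f\circ\lambda$, and is $q+O(q^{9/10})$ otherwise. Hence $[f,f]=q+o(q)$, while $[f,h]=o(q)$ unless some $ch$ has this form.

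The $S_f(t)$ are Galois conjugate, so $S_f(1)\ne0$. Therefore $\zeta$ lies in $\Q(\mu_N)$, and hence in $\pm\mu_N$. Since $\chi_{ch}=\chi_h\,\omega(c)^{\deg}$, we may scale $h$ to make $\zeta=\pm1$. Then $[f,h]=\pm[f,f]$, so some $ch$ equals $f\circ\lambda$. After a change of coordinate, $\chi'=\chi_f\zeta_1^{\deg}$ for a root of unity $\zeta_1$. The linear terms of the $L$-functions are equal and nonzero, so $\zeta_1=1$.
\end{proof}

To treat larger sets, we reconstruct them from their small subsets. The logarithmic bound in this step is of a standard kind; compare \cite{ACKR}. Let $\Pi=\mathrm{P\Gamma L}_2(\F_q)$ be the automorphism group of the field $\F_q(x)$. It acts on places and on characters, and it preserves $L$-functions.

\begin{proof}[Proof of Theorem~\ref{thm:line}(2)]
Let $A$ and $A'$ be the removed sets. The largest degree of a polynomial in $\mathcal L(U)$ is $n-2$, so $|A'|=n$. Put $m_0=3+\log_2(2rn^3)$. If $\kappa$ is small enough, then $m_0\le\min(q^{\kappa_1},\kappa_1pr)$.

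Let $B\subset\PP^1(\F_q)$ with $3\le|B|\le m_0$. Theorem~\ref{thm:single} gives a tame character $\chi_B$, ramified exactly on $B$, that shares its $L$-function only with its $\Pi$-orbit. The multiplicity of $L(T,\chi_B)$ in $\mathcal L(U)$, times the order of the stabilizer of $\chi_B$, is therefore
\[
e_A(B)=\#\{\theta\in\Pi:B\subset\theta A\}.
\]
Hence $e_A(B)=e_{A'}(B)$.

Let $B_0=\{0,1,\infty\}$, and let $\mathcal F$ be the family of sets $\theta A$ and $\theta A'$ that contain $B_0$. It has at most $2rn^3$ members. While more than one member remains, choose a point lying in some but not all of them. This point divides the remaining members into two classes, and we keep the smaller class. We finish with a set $Z\supset B_0$ of at most $m_0$ points and a member $F$ such that no other member of $\mathcal F$ meets $Z$ in $F\cap Z$.

By inclusion--exclusion, the number of $\theta$ with $\theta A\cap Z=F\cap Z$ is determined by the $e_A(B)$ with $B_0\subset B\subset Z$. So this number is the same for $A$ and for $A'$. It is nonzero for one of them, hence for both. Thus $A$ and $A'$ both lie in the $\Pi$-orbit of $F$.
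\end{proof}

\subsection{Irreducibility and the Cartier Operator}
To find $L(T,\chi_f)$ inside a zeta function, we show that it is often irreducible modulo $p$. For any $k\ge1$ and any carry-free $b$, put
\[
\eta_j=\frac{dx}{x-a_j},\qquad \Phi_b=\bigl(\Res_{a_i}(\eta_j/f)\bigr)_{1\le i,j\le k},\qquad\Lambda_b(T)=\det(1-T\Phi_b).
\]
As functions of $a=(a_1,\dots,a_k)$, the entries of $\Phi_b$ lie in $\F_p[a_i,(a_i-a_j)^{-1}]$. They are translation invariant and homogeneous of degree $-D$. Each column sums to zero by the residue theorem, so $\deg\Lambda_b\le k-1$.

\begin{Lemma}\label{lem:cartier}
If the $a_i\in\F_q$ are distinct and $D<N$, then $L(T,\chi_f^{-1})$ reduces to $\Lambda_b(T)$ modulo the chosen prime above $p$.
\end{Lemma}

\begin{proof}
We use the following case of Anderson's trace formula \cite{An}; the same role is played in \cite{BV21} by a formula of R\"uck. Let $U$ be a smooth affine curve over $\F_q$, let $h\in\mathcal O(U)$, and let $\Psi(\eta)=\mathscr C^r(h\eta)$, where $\mathscr C$ is the Cartier operator. Suppose that $W\subset\Omega^1(U)$ is a finite-dimensional $\Psi$-stable subspace, and that each form is sent into $W$ by some power of $\Psi$. Then
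\[
\prod_{P\in U}(1-\Nm h(P)\,T^{\deg P})^{-1}=\det(1-T\Psi\mid W).
\]
Take $U=\mathbb A^1\setminus\{a_1,\dots,a_k\}$ and $h=1/f$. The operator $\mathscr C^r$ turns a pole of order $e\ge1$ into one of order at most $1+\lfloor(e-1)/q\rfloor$, and it preserves residues at rational points. Since $b_i\le q-2$, the operator $\Psi$ lowers every pole order greater than one and creates no new multiple poles. So we may take for $W$ the span of the $\eta_j$, on which $\Psi$ has matrix $\Phi_b$.
\end{proof}

In the rest of this subsection the $a_i$ are indeterminates. A \emph{diagonal} is a divisor $a_i=a_j$.

\begin{Lemma}\label{lem:degenerate}
The polynomial $\Lambda_b$ has degree $k-1$, and its leading coefficient is a nonzero constant times $\prod_{i<j}(a_i-a_j)^{-b_i-b_j}$. Along the diagonal $a_i=a_j$, one reciprocal root has a pole of order $b_i+b_j$. The others reduce to the reciprocal roots of $\Lambda_{b'}$, where $b'$ is obtained by replacing $b_i,b_j$ with their sum.
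\end{Lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Take $(i,j)=(1,2)$, and put $\pi=a_2-a_1$ and $e=b_1+b_2$. Change to the basis
\[
\eta_1,\qquad\eta_2-\eta_1=\frac{\pi\,dx}{(x-a_1)(x-a_2)},\qquad\eta_3,\ \dots,\ \eta_k.
\]
Its coordinate functions are $\Res_{a_1}+\Res_{a_2},\ \Res_{a_2},\ \dots,\ \Res_{a_k}$. By the residue theorem, the first row of the new matrix is minus the sum of rows $3,\dots,k$. So all rows except the second are regular at $\pi=0$. There they vanish in the second column, and their other entries form $\Phi_{b'}$.

If $G$ is regular at the colliding points, then $\Res_{a_2}G(x)(x-a_1)^{-s}(x-a_2)^{-t}dx$ has a pole of order at most $s+t-1$ in $\pi$. The coefficient of that order is $\binom{-s}{t-1}G(a_2)$. So the second row has poles of order at most $e$. Its diagonal entry has a pole of order exactly $e$, because $\binom{-b_1-1}{b_2}=\pm\binom{b_1+b_2}{b_2}$ is prime to $p$ by Kummer's theorem on carries.

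Multiply the second row of $1-T\Phi_b$ by $\pi^e$ and expand along the second column. We find that $\pi^e\Lambda_b$ is regular at $\pi=0$, where it becomes a nonzero multiple of $T\Lambda_{b'}$. Its constant term is $\pi^e$. The assertions about the degree and the roots follow from the Newton polygon and induction.

The leading coefficient of $\Lambda_b$ now has a pole of order $b_i+b_j$ along each diagonal. It is homogeneous of degree $-(k-1)D=-\sum_{i<j}(b_i+b_j)$, so it has the stated form.
\end{proof}

\begin{Lemma}\label{lem:galois}
The polynomial $\Lambda_b$ is separable, with Galois group $S_{k-1}$ over $\overline\F_p(a)$.
\end{Lemma}

\begin{proof}
We use induction and may assume $k\ge3$. By Lemma~\ref{lem:degenerate} and Hensel's lemma, $\Lambda_b$ is separable and its splitting field is unramified along each diagonal. The decomposition group there is the subgroup $S_{k-2}$ fixing the reciprocal root that has a pole.

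This subgroup is maximal in $S_{k-1}$. So if the Galois group is smaller than $S_{k-1}$, it equals each of these decomposition groups. For $k\ge4$, its unique fixed reciprocal root $\alpha$ then has a pole along every diagonal. For $k=3$, both reciprocal roots are rational, and one of them, $\alpha$, has a pole along at least two diagonals.

In either case $\alpha\in\overline\F_p(a)$ is integral over $\overline\F_p[a_i,(a_i-a_j)^{-1}]$ and divides the leading coefficient, so it is a unit of this ring. It is therefore a constant times the product of the $(a_i-a_j)^{-b_i-b_j}$ over the diagonals where it has a pole. This product has degree less than $-D$. But $\alpha$ is an eigenvalue of a matrix that is homogeneous of degree $-D$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:disjoint}
Let $k\ge3$, and let $b=(c,b_2,\dots,b_k)$ and $\tilde b=(\tilde c,b_2,\dots,b_k)$ be carry-free. Put $\beta=b_2+\dots+b_k$, and suppose that $c>\beta$, $c\ge10$ and $\tilde c\ge c^4$. Then the splitting fields of $\Lambda_b$ and $\Lambda_{\tilde b}$ are linearly disjoint over $\overline\F_p(a)$.
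\end{Proposition}

\begin{proof}
Suppose not. Every nontrivial quotient of $S_{k-1}$ has a quotient of order two, so the two fields have the same quadratic subfield. For $k\ge4$, the sign character of $S_{k-1}$ restricts to that of $S_{k-2}$. Passing to residue fields along $a_{k-1}=a_k$ thus gives the same coincidence for the merged tuples. So we may assume $k=3$.

By translation invariance and homogeneity, we may set $a=(0,\lambda,1)$. The two polynomials then define the same quadratic extension of $\overline\F_p(\lambda)$. We will show that the genus $g_c$ of the extension defined by $\Lambda_b$ satisfies
\begin{equation}\label{eq:genus}
c/\beta-2\beta-7\le2g_c-2<9c^2.
\end{equation}
The same bounds for $\tilde c$ give $2g_{\tilde c}-2\ge c^3-2c-7>9c^2$, which is a contradiction.

The image of $\Phi_b$ lies in the span of $\eta_2-\eta_1$ and $\eta_3-\eta_1$. Its trace is therefore
\[
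\Res_\lambda\frac{\lambda\,dx}{x(x-\lambda)f}+\Res_1\frac{dx}{x(x-1)f}
=\frac{\lambda^{-c-b_2}\tau_2+\tau_3}{(\lambda-1)^\beta},
\]
where $\tau_i\in\F_p[\lambda]$ has degree at most $b_i$. The leading coefficient of $\Lambda_b$ is $u\lambda^{-c-b_2}(\lambda-1)^{-\beta}$ for a constant $u\ne0$. So a reciprocal root $\alpha$ satisfies
\[
\tau_2\alpha-u=\lambda^{c+b_2}\alpha\bigl((\lambda-1)^\beta\alpha-\tau_3\bigr).
\]
This equation has degree at most $3c$, which gives the upper bound in \eqref{eq:genus}.

Put $z=\tau_2\alpha/u$. At the place above $\lambda=0$ where $\alpha$ is regular, $z-1$ vanishes to order at least $c$. In particular $z\ne0$. The zeros and poles of $z$ lie above $0,1,\infty$ and the roots of $\tau_2$, so they occupy at most $2\beta+6$ places. The valuations of $z$ at the two places above $\lambda=1$ differ by $\beta$. Hence $z=z_0^{p^s}$ with $p^s\mid\beta$ and $dz_0\ne0$. The differential $dz_0/z_0$ has at most $2\beta+6$ poles, all simple, and it has a zero of order at least $c/\beta-1$. This gives the lower bound.
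\end{proof}

\subsection{Recovering Subsets from Zeta Functions}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
Put $m=n-1$ and $k=m-1$. The Galois group of the ray class field of an $n$-marked line is $(\F_q^\times)^m/\F_q^\times$. The zeta function is the product of the $L$-functions of its characters. For a nontrivial character, the $L$-function is a polynomial over $\Q(\mu_N)$ of degree at most $e=m-2$. If $n=4$ then $e=1$, so the product determines the multiset. Theorem~\ref{thm:general}, which is proved independently in the next section, then applies.

Now let $n\ge5$. We may assume that the modulus is supported on $A=\{a_1,\dots,a_k,\infty\}$, and we count pairs $(a,M)\in\F_q^k\times\F_q$. Fix $J$, and take $J$ tuples as in Lemma~\ref{lem:existence}(2), with $\epsilon$ small in terms of $n$. Let $\Lambda_1,\dots,\Lambda_J$ be the associated polynomials.

We first show that, for most $a$, at least two of them are irreducible over $\F_q$. Let $I$ be a set of one or two indices. Consider the variety $Z_I$ of tuples $(a,(\alpha_\nu)_{\nu\in I})$, with $\alpha_\nu$ in the Weil restriction of $\mathbb A^1$ from $\F_{q^e}$ to $\F_q$, subject to the following conditions: the $a_i$ are distinct, each $\Lambda_\nu$ is separable at $a$, and $\Nm(1-\alpha_\nu T)=\Lambda_\nu(T)$.

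Over $\overline\F_q$, this variety parametrizes orderings of the roots of the $\Lambda_\nu$. By Lemma~\ref{lem:galois} and Proposition~\ref{prop:disjoint}, it is absolutely irreducible of dimension $k$. Add one variable to express the open conditions, and clear denominators. By B\'ezout's inequality, $Z_I$ then has degree $O(q^{K\epsilon})$, where $K$ depends only on $n$. So for small $\epsilon$, \eqref{eq:LW} gives $\#Z_I(\F_q)=(1+o(1))q^k$.

There are $e^{|I|}$ rational points of $Z_I$ above $a$ if all the $\Lambda_\nu$ with $\nu\in I$ are irreducible at $a$, and there are none otherwise. So this happens for a proportion $e^{-|I|}+o(1)$ of all $a$. The number of irreducible $\Lambda_\nu$ therefore has mean $J/e+o(1)$ and variance at most $J/e+o(1)$. By Chebyshev's inequality, it is at least two outside a proportion $O(1/J)+o(1)$ of all $a$. Discard the exceptions.

We also discard those $a$ for which the stabilizer of $A$ in $\Pi$ is not contained in $\mathrm{PGL}_2(\F_q)$. For such $a$, some element of the stabilizer acts on $\F_q$ by the $p^j$-th power with $1\le j\le r/2$. The $p^j$-th power of the cross-ratio of $a_1,a_2,a_3,\infty$ then equals the cross-ratio of some four points of $A$. This is an equation of degree $O(q^{1/2})$ in $a$, and it is nontrivial because no cross-ratio is a $p$-th power in $\overline\F_p(a)$. So we lose a proportion $O(rq^{-1/2})$.

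Fix a remaining $a$. Let $f$ and $\tilde f$, of degrees $D\ne\tilde D$, correspond to two irreducible $\Lambda_\nu$. By Lemma~\ref{lem:cartier} and complex conjugation, $L(T,\chi_f)$ is irreducible of degree $e$ over $\Q(\mu_N)$. For $M\notin A$, the constant twist $\chi=\chi_{f/f(M)}$ is a character of the ray class field, and its $L$-function is also irreducible of degree $e$.

Suppose another marked line, with split point $M'$ and ramified set $A'$, has the same zeta function. Then $L(T,\chi)$ divides the $L$-function of one of its characters $\chi'$, and the two are equal by comparison of degrees. Undo the constant twist and apply Theorem~\ref{thm:single}. We obtain $\theta\in\Pi$ carrying $\chi'$ to $\chi$. Thus $\theta A'=A$ and $f(\theta M')=f(M)$. In the same way we obtain $\tilde\theta$ from $\tilde f$. Put $y=\theta M'$ and $\gamma=\tilde\theta\theta^{-1}$. Then $\gamma\in\mathrm{PGL}_2(\F_q)$ stabilizes $A$, and
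\[
f(y)=f(M),\qquad\tilde f(\gamma y)=\tilde f(M).
\]
If $y=M$ or $\gamma y=M$, the marked lines are equivalent. Otherwise, by Lemma~\ref{lem:factor}, the point $(M,y)$ lies on two absolutely irreducible curves in $\PP^1\times\PP^1$, of bidegrees $(D-1,D-1)$ and $(\tilde D-1,\tilde D-1)$. These curves are distinct, so they meet in at most $2D\tilde D$ points. There are at most $m^3$ choices of $\gamma$, so this excludes only $O(q^{2/5})$ values of $M$.

The proportion of unrecognizable marked lines is therefore $O(1/J)+o(1)$. Since $J$ was arbitrary, it tends to zero.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:existence}}\label{ss:existence}
Put $H=(C_0rm)^{18}$, and choose $\ell\in\{H+1,H+2\}$ prime to $p$. We will take $b_2$ to be $\ell$ times a power of $p$, and $b_3,\dots,b_k$ to be powers of $p$. Writing $\beta=b_2+\dots+b_k$, we will take $b_1$ to be a prime $c\ne p$ with $c>H\beta$.

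Any such tuple satisfies (b). If it satisfies (a), it also satisfies (c). Indeed, the prime-to-$p$ parts of the $b_i$ and of $-D$ lie in $\{1,\ell,c,-D\}$. The ratio of any two of these numbers, in lowest terms, has numerator or denominator of absolute value greater than $H$. Since $HD\le q^{2/5}$, freeness follows from \eqref{eq:small}. We arrange (a) in one of two ways.

\emph{First construction.} Take $b_2=\ell$ and $b_3=\dots=b_k=1$, and choose $c\le2H\beta$ by Bertrand's postulate. Then $D\le H^3$, so (a) holds if $H^3<\min(p,q^{1/5})$.

\emph{Second construction.} Let $s=\lceil m/(p-1)\rceil$. Choose $b_3,\dots,b_k$ among $p,\dots,p^s$, using each value at most $p-1$ times, and put $b_2=\ell p^{s+1}$. Let $Q$ be the least power of $p$ exceeding $H\beta$, so that $Q\le H^3p^{s+2}$. By Linnik's theorem \cite[Chapter 18]{IK}, there is a prime $c\equiv1\pmod Q$ with $c\le Q^L$, where $L$ is absolute. The tuple is carry-free and $D\equiv1\pmod p$. So (a) holds if $2Q^L\le q^{1/5}$.

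In part (1) we have $H\le q^{18\kappa_1+o(1)}$ and $s+2\le2\kappa_1r+3$. If $\kappa_1$ is small and $q$ is large, the second construction works for $r\ge30L$ and the first works for $r<30L$.

In part (2) we have $H\le(\log q)^{O(1)}$. In the first construction, choose each $c_{\nu+1}$ between $c_\nu^4$ and $2c_\nu^4$. In the second, apply Linnik's theorem modulo the least power of $p$ exceeding $c_\nu^4$. For some $K=K(m,J)$, we get $c_J\le(\log q)^K$ in the first case and $c_J\le(p\log q)^K$ in the second. If $(p\log q)^K\le q^\epsilon$, use the second construction. Otherwise $p>q^{\epsilon/K}/\log q$, and the first works for large $q$. \qed

\section{Curves of Arbitrary Genus}

We now prove Theorem~\ref{thm:general}. In higher genus many characters have the same type. Averaging over them will produce a Riemann--Roch space, viewed as a code. It is known that sufficiently long algebraic geometry codes determine their curves \cite{MMP}. Here we see only part of the Fourier transform of a symmetrized code, so we argue directly.

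Write $\fm=P_1+\dots+P_m$, where $m=n-1\ge2g+3$, and let $h$ be the class number of $C$. Implied constants depend only on $n$.

\subsection{Riemann--Roch Spaces as Codes}
Put $d=2g+1$ and $V=H^0(C,dM)$, a space of dimension $g+2$. Since $m>d$, evaluation at the $P_i$ embeds $V$ in $\F_q^m$.

\begin{Lemma}\label{lem:diagonal}
A diagonal matrix that preserves $V$ is scalar.
\end{Lemma}

\begin{proof}
Otherwise its eigenspaces give $V=H^0(dM-\fm_1)\oplus H^0(dM-\fm_2)$, where $\fm=\fm_1+\fm_2$ and both $\fm_i$ are effective and nonzero. Neither summand contains $1$, so both are nonzero. Thus $d_i=d-\deg\fm_i$ lies between $0$ and $2g$. By Clifford's theorem and Riemann--Roch, the summands have dimensions at most $1+d_i/2$. Hence $g+2\le2+(2d-m)/2\le g+3/2$, which is absurd.
\end{proof}

Let $\TT=(\F_q^\times)^m$. For $f\in V\cap\TT$, the divisor $E_f=\dv f+dM$ is effective and prime to $\fm$. Define
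\[
w(f)=\begin{cases}1&\text{if }g=0,\\
\#\{P\in C(\F_q):P\le E_f\}-1&\text{if }g>0,\end{cases}
\]
and extend $w$ by zero to $\TT$. This function is bounded. We write $\langle w_1,w_2\rangle=\sum_{u\in\TT}w_1(u)w_2(u)$.

Let $\Gamma=(\Z/r)^m\rtimes S_m$ act on $\F_q^m$ by applying a separate power of Frobenius to each coordinate and then permuting the coordinates. Note that $|\Gamma|=q^{o(1)}$.

\begin{Lemma}\label{lem:correlation}
Let $V'$ and $w'$ be attached to a second $n$-marked curve $(C',M',\fm')$ of genus $g$, and let $\gamma\in\Gamma$. Then one of the following holds.
\begin{enumerate}
\item $\langle w,w'\circ\gamma\rangle=O(q^{-1/2}|V|)$.
\item $\langle w,w'\circ\gamma\rangle=(1+O(q^{-1/2}))|V|$, and the marked curves are equivalent.
\end{enumerate}
Moreover, $\langle w,w\rangle=(1+O(q^{-1/2}))|V|$.
\end{Lemma}

\begin{proof}
Put $V''=\gamma^{-1}V'$ and $V_0=V\cap V''$. We may assume $|V_0|>q^{-1/2}|V|$, since otherwise (1) holds. Suppose $\gamma$ raises the $i$-th coordinate to the power $p^{j_i}$. For $c\in\F_q^\times$, the diagonal matrix $\delta_c$ with entries $c^{p^{-j_i}}$ preserves the group $V''$. Both $V_0$ and $\delta_cV_0$ have index less than $q^{1/2}$ in $V''$, so $|V\cap\delta_cV|>|V|/q$. This intersection is an $\F_q$-subspace, so $\delta_cV=V$. By Lemma~\ref{lem:diagonal}, all the $j_i$ agree modulo $r$. Then $V''$ is an $\F_q$-subspace too, and $V''=V$.

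After twisting the second curve and renumbering its points, we may assume that $\gamma=1$ and $V'=V$. The divisors $dM$ and $dM'$ are very ample, so both curves embed with degree $d$ in the projective space of hyperplanes of $V$. Suppose the images coincide. The resulting isomorphism sends $P_i$ to $P_i'$, since both are given by the $i$-th coordinate. It sends $M$ to $M'$, since the vector $(1,\dots,1)$ cuts out $dM$ and $dM'$. For $g=0$ the images always coincide, and $\langle w,w'\rangle=|V\cap\TT|$, so (2) holds.

For $g>0$, let the two images have $Z$ and $Z'$ rational points, of which $I$ are common. Each point lies on the hyperplanes of $q^{g+1}$ vectors of $V$, and each pair of distinct points on those of $q^g$ vectors. If we extend the formulas for $w$ and $w'$ to all nonzero $f\in V$, this gives
\[
\sum_{f\ne0}w(f)w'(f)=I(q^{g+1}-q^g)+q^g(Z-q)(Z'-q)-(Z-1)(Z'-1).
\]
The vectors outside $\TT$ contribute $O(|V|/q)$. By the Weil bound, $\langle w,w'\rangle=(I+O(1))|V|/q$. If the images coincide then $I=q+O(q^{1/2})$. If they do not, then $I\le d^2$ by B\'ezout's inequality.
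\end{proof}

\subsection{Recovering the Code from \texorpdfstring{$L$}{L}-functions}
The Galois group $G$ of the ray class field is the group of divisors prime to $\fm$, modulo $M$ and the divisors of functions congruent to $1$ modulo $\fm$. There is an exact sequence
\begin{equation}\label{eq:exact}
1\to\TT/\F_q^\times\to G\to\operatorname{Pic}^0(C)\to1,
\end{equation}
in which $(f(P_i))_i$ maps to $\dv f$. For a character $\chi$ of $G$, let $\eta_\chi$ be its pullback to $\TT$.

Put $H=(C_0rm)^{18}=q^{o(1)}$. Call a character $\eta=(\omega^{b_1},\dots,\omega^{b_m})$ of $\TT$ \emph{generic} if it satisfies no relation
\begin{equation}\label{eq:relation}
ub_i\equiv vp^jb_l\pmod N,\qquad p\nmid uv,\quad|u|,|v|\le H,\quad0\le j<r,
\end{equation}
other than those with $i=l$, $j=0$ and $u=v$. Write $\widehat w(\eta)=\sum_{f\in\TT}w(f)\eta(f)$, and put $W=\sum_{\gamma\in\Gamma}w\circ\gamma$.

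\begin{Lemma}\label{lem:generic}
For generic $\eta$, the value $\widehat W(\eta)$ is determined by $g$, $m$, $h$ and the multiset of $L$-functions of the characters of $G$.
\end{Lemma}

\begin{proof}
Write $L(T,\chi)=\sum_jL_jT^j$. Put $s(\chi)=L_1$ if $g=0$, and $s(\chi)=L_1L_{d-1}-L_d$ if $g>0$. Suppose $\eta_\chi$ is generic, so that $\chi$ is ramified at every $P_i$. Then $s(\chi)$ is a weighted sum of $\chi(E)$ over the effective divisors $E$ of degree $d$ prime to $\fm$, and the weight of $E_f$ is $w(f)$. By \eqref{eq:exact}, summing over all $\chi$ with a given restriction leaves only the $E$ that are linearly equivalent to $dM$. Hence, for generic $\eta$,
\[
\sum_{\chi:\,\eta_\chi=\eta}s(\chi)=\frac hN\,\widehat w(\eta).
\]
(Both sides vanish if $\eta$ is nontrivial on the scalars.) The group $\Gamma$ acts freely on the generic characters, so
\[
\widehat W(\eta)=\frac Nh\sum_{\chi:\,\eta_\chi\in\Gamma\eta}s(\chi).
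\]
The multiset $X$ of the $p^jb_i/N$ is $H$-free of size $rm$, and $\eta_\chi\in\Gamma\eta$ exactly when $Y(\chi)=X$. By Proposition~\ref{prop:type}, this is equivalent to $B_{Y(\chi)}=B_X$. By Lemma~\ref{lem:stickelberger}, that condition can be read from $L(T,\chi)$.
\end{proof}

\begin{Lemma}\label{lem:nongeneric}
We have $N^{-m}\sum|\widehat w(\eta)|^2\le q^{-1/2+o(1)}|V|$, where the sum is over the nongeneric $\eta$.
\end{Lemma}

\begin{proof}
There are $q^{o(1)}$ nontrivial relations \eqref{eq:relation}, so it is enough to treat one. It says that $\eta(\delta_c)=1$ for all $c\in\F_q^\times$. Here $\delta_c\in\TT$ is the product of $c^u$ in position $i$ and $c^{-vp^j}$ in position $l$. By orthogonality, the characters satisfying the relation contribute
\[
\frac1N\sum_c\sum_{f\in\TT}w(f)w(\delta_cf).
\]
If $\delta_c\ne1$ then $\delta_c$ is not scalar, since $m\ge3$. By Lemma~\ref{lem:diagonal}, the inner sum is then $O(|V|/q)$.

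It remains to count the $c$ with $\delta_c=1$. If $i\ne l$ there are at most $H$ of them. If $i=l$, such a $c$ is killed by the nonzero exponents $u-vp^j$ and $up^{r-j}-v$. One of these has absolute value at most $2Hq^{1/2}$. So these $c$ contribute $O(Hq^{-1/2}|V|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $(C',M',\fm')$ have the same multiset of $L$-functions. As $M$ splits completely, the only constant character of $G$ is the trivial one. So the zeta function of $C$ is the only member of the multiset that is not a polynomial. Hence the two curves have the same $g$ and $h$. The multiset has $hN^{m-1}$ members, so they also have the same $m$.

Define $w'$ and $W'$ from the second curve. By Lemma~\ref{lem:generic}, the Fourier transform of $W-W'$ vanishes at every generic character. Also $\langle W-W',W-W'\rangle=O(|\Gamma|^2|V|)$. Parseval's identity, the Cauchy--Schwarz inequality and Lemma~\ref{lem:nongeneric} give
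\[
|\langle w,W-W'\rangle|\le q^{-1/4+o(1)}|V|.
\]
Lemma~\ref{lem:correlation}, applied to the first curve and itself, shows that $\langle w,W\rangle\ge(1-o(1))|V|$. Therefore $\langle w,W'\rangle\ge(1-o(1))|V|$. Since $|\Gamma|=q^{o(1)}$, for large $q$ the first alternative of Lemma~\ref{lem:correlation} cannot hold for every $\gamma$. So the marked curves are equivalent.
\end{proof}

\end{document}
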